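\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Vanishing torsion from the field equations of biconformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the curvature-linear gauge theory of the conformal group on a $2n$-dim biconformal space, for any $n\geq3$ and any signature. Wheeler's reduction of this theory to $n$ dimensions sets the torsion to zero by hand. This imposes $n^{2}(2n-1)$ conditions, among them the involution that makes spacetime exist. We derive these conditions from the field equations. For generic couplings, we show that (1) a connected exact solution is torsion free if one contraction of its torsions vanishes ($2n$ conditions), its curvatures have finite order along the momentum directions, and finitely many curvature derivatives are small at a single point, (2) within this class, the torsion-free solutions cannot be deformed to solutions with torsion, and (3) the reduction survives generic small corrections to the action of any order in the curvatures and their derivatives. No involution, symmetry or boundary condition is assumed. Explicit examples show the role of each hypothesis and give an infinite family of resonant couplings.
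\end{abstract}

\noindent Keywords: biconformal, conformal gauge theory, torsion, dimensional reduction, rigidity

\section{Introduction}

\subsection{Biconformal gravity and the torsion constraint}

Biconformal spaces are the curved versions of the quotient of the conformal group by its homogeneous Weyl subgroup \cite{IN,NCG}. The solder form $\be^{a}$ and co-solder form $\bff_{a}$ span a $2n$-dimensional manifold with a scale invariant volume. This permits the action \cite{WW}
\begin{equation}
S=\int e_{ac\cdots d}{}^{be\cdots f}\left(\alpha\bO^{a}{}_{b}+\beta\delta^{a}_{b}\bO+\gamma\be^{a}\wedge\bff_{b}\right)\wedge\be^{c}\wedge\cdots\wedge\be^{d}\wedge\bff_{e}\wedge\cdots\wedge\bff_{f}\label{action}
\end{equation}
Wheeler \cite{W} showed that its generic torsion-free solutions are determined by a solder form on an $n$-dimensional spacetime, with the other $n$ directions forming the cotangent spaces.

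The constraint $\bT^{a}=0$ does much of the work in that result. Its momentum term puts the solder form in involution, so that there is a spacetime. Its cross term makes the conformal metric independent of the momenta. Its spacetime term fixes the connection. These facts make up most of the dimensional reduction, and it is natural to ask whether the field equations can supply them.

We show that they do, in a neighborhood of the torsion-free sector. We keep only one contraction of the torsion and co-torsion as a constraint. For $n=4$ this replaces $112$ conditions by $8$. We require the curvatures to have finite order along the momentum directions, which is the covariant form of polynomial dependence on the momenta. We also require certain curvature derivatives to be small at one point. Every generic torsion-free solution meets these requirements, so they are implied by the assumption they replace. The result concerns exact solutions of the nonlinear equations.

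\subsection{Relationship to earlier work}

The reductions of the action (\ref{action}) known to us all begin by prescribing the full torsion. Wehner and Wheeler \cite{WW} take $\bT^{a}=\be^{a}\wedge\bo$ and find Ricci-flat spacetimes. Wheeler \cite{W} takes $\bT^{a}=0$, as do Muhwezi and Wheeler \cite{MW} in their extension to Yang-Mills sources. In each case the involution is an input.

The geometry of the generic torsion-free solution has also been studied as the bundle of Weyl structures of a conformal manifold. \v{C}ap and Mettler \cite{CM1,CM2} show that it carries an almost para-K\"ahler Einstein metric. Their construction starts from the $n$-dimensional manifold, while we must recover that manifold from equations in $2n$ dimensions.

We borrow two general ideas. Induction on the weight of the curvature, together with an exactness statement of Kostant's type \cite{Kostant}, is standard in parabolic geometry \cite{CS}. The weight counting of Section \ref{higher} resembles that used for metrics which solve many gravity theories at once \cite{CGHP}.

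\subsection{Organization}

Section \ref{equations} gives the field equations with unrestricted torsion. Section \ref{linear} solves their linearization for polynomial fields. In Section \ref{nonlinear} we use that solution to prove the Rigidity Theorem for the full equations, and in Section \ref{higher} we extend it to corrected actions. Section \ref{examples} tests the hypotheses, and Section \ref{conclusions} collects the results.

\section{The field equations with torsion}\label{equations}

\subsection{Structure equations and notation}

We use the conventions of \cite{W}, with metric $\eta_{ab}$ of signature $(p,q)$ and $n=p+q\geq3$. All fields are smooth. We lower every index with $\eta_{ab}$, contract repeated indices with it, and record conformal weights separately. The structure equations are
\begin{align}
\bd\bo_{ab}&=\bo_{cb}\wedge\bo_{ac}+\bff_{b}\wedge\be_{a}-\bff_{a}\wedge\be_{b}+\bO_{ab}\nonumber\\
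\bd\be_{a}&=\be_{b}\wedge\bo_{ab}+\bo\wedge\be_{a}+\bT_{a}\nonumber\\
\bd\bff_{a}&=\bff_{b}\wedge\bo_{ab}-\bo\wedge\bff_{a}+\bS_{a}\nonumber\\
\bd\bo&=\be_{a}\wedge\bff_{a}+\bO\label{structure}
\end{align}
Their Bianchi identities are
\begin{align}
\bD\bO_{ab}+\bS_{b}\wedge\be_{a}-\bff_{b}\wedge\bT_{a}-\bS_{a}\wedge\be_{b}+\bff_{a}\wedge\bT_{b}&=0\label{B1}\\
\bD\bT_{a}-(\bO_{ab}-\eta_{ab}\bO)\wedge\be_{b}&=0\label{B2}\\
\bD\bO+\bT_{a}\wedge\bff_{a}-\be_{a}\wedge\bS_{a}&=0\label{B3}
\end{align}
and the counterpart of Eq.(\ref{B2}) for $\bS_{a}$.

Let $E_{a},F_{a}$ be the vectors dual to $\be_{a},\bff_{a}$, and let $P_{a},Q_{a}$ be the covariant derivatives along them. Thus $P_{a}$ lowers the weight by one and $Q_{a}$ raises it by one. A dot denotes a contraction, as in $(Q\cdot\phi)_{b}=Q_{a}\phi_{ab}$ and $Q\cdot P=Q_{a}P_{a}$.

The structure equations are unchanged by the exchange $\be_{a}\leftrightarrow\bff_{a}$, $\bo\rightarrow-\bo$, which we call the \emph{mirror}. It swaps $P_{a}$ with $Q_{a}$ and $\bT_{a}$ with $\bS_{a}$, sends $\bO$ to $-\bO$, and reverses weights. We name the three parts of the torsion
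\[
N_{acd}=\bT_{a}(F_{c},F_{d}),\qquad K_{acd}=\bT_{a}(F_{c},E_{d}),\qquad U_{acd}=\bT_{a}(E_{c},E_{d})
\]
Their mirrors $\bar{N},\bar{K},\bar{U}$ are the parts of the co-torsion. The weights of $N,K,U$ are $3,1,-1$. The momentum, cross and spacetime terms of $\bO_{ab}$ and $\bO$ have weights $2,0,-2$. We write $\mathcal{F}$ for any component of any of the four curvatures.

\subsection{The field equations}

The field equations of \cite{W} depend on the couplings through
\[
\sigma=\frac{\beta}{\alpha},\qquad\chi=\frac{1}{n-1}\left(1+\frac{n^{2}\gamma}{(n-1)\alpha-\beta}\right)
\]
We assume throughout that $\alpha\neq0$, $\sigma\neq n-1$ and $1+\chi\neq0$. Replacing $\bff_{a}$ by $(1+\chi)\bff_{a}$ shifts the curvature and dilatation by constant cross terms, and this cancels the constant source in the field equations. We always use this normalization, in which $\chi=0$. The four curvature equations then say that, for every vector $X$,
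\begin{equation}
\bO_{ab}(X,F_{b})=-\sigma\,\bO(X,F_{a}),\qquad\bO_{ab}(X,E_{b})=\sigma\,\bO(X,E_{a})\label{FE1}
\end{equation}
Define the \emph{contracted torsion} to be the $1$-form
\begin{equation}
\theta(X)=\bT_{a}(X,E_{a})+\bS_{a}(X,F_{a})\label{theta}
\end{equation}
The four torsion equations say that
\begin{equation}
K_{acd}-\eta_{ad}\theta(F_{c})\quad\text{and}\quad\bar{K}_{acd}-\eta_{ad}\theta(E_{c})\quad\text{are symmetric and traceless in }cd\label{FE2}
\end{equation}
Eqs.(\ref{FE1}) and (\ref{FE2}) are mirror symmetric. The trace conditions in Eq.(\ref{FE2}) come from varying $\bo$ and carry a factor of $\beta$. As in the list given in \cite{W}, we drop that factor and retain these equations when $\beta=0$.

Our one constraint on the torsions is $\theta=0$. A shift $\bo\rightarrow\bo+\boldsymbol{\upsilon}$ subtracts $\boldsymbol{\upsilon}(F_{c})$ from $\theta(F_{c})$ and adds $\boldsymbol{\upsilon}(E_{c})$ to $\theta(E_{c})$. It leaves $\bO_{ab}$ and Eq.(\ref{FE2}) unchanged. When $\beta=0$ the field equations therefore leave the Weyl vector free, and $\theta=0$ is simply a way of choosing it. When $\beta\neq0$ it is a restriction.

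\subsection{The torsion-free solution}

We quote the generic solution from Section 6 of \cite{W}. If $\sigma\neq(n-2)/2$, the torsion-free solutions are given, locally and up to gauge, by
\begin{align}
\be_{a}&=e_{a\mu}(x)\,\bd x^{\mu},&\bff_{a}&=\bD^{(\alpha)}y_{a}-\boldsymbol{\mathcal{R}}_{a}-\left(y_{a}y_{b}-\tfrac{1}{2}y^{2}\eta_{ab}\right)\be_{b}\nonumber\\
\bo&=-y_{a}\be_{a},&\bo_{ab}&=\boldsymbol{\alpha}_{ab}+y_{b}\be_{a}-y_{a}\be_{b}\label{solution}
\end{align}
Here $\boldsymbol{\alpha}_{ab}$ and $\boldsymbol{\mathcal{R}}_{a}$ are the Levi-Civita connection and Schouten tensor of the $n$-dimensional solder form, which is arbitrary. With $\mathbf{C}_{ab}$ its Weyl curvature,
\begin{equation}
\bO_{ab}=\mathbf{C}_{ab},\qquad\bS_{a}=-\bD^{(\alpha)}\boldsymbol{\mathcal{R}}_{a}-y_{b}\mathbf{C}_{ba},\qquad\bT_{a}=0,\qquad\bO=0\label{curvatures}
\end{equation}
Notice that $\theta=0$, that $Q_{a}Q_{b}\mathcal{F}=0$, and that $\mathcal{F}$ and $Q_{a}\mathcal{F}$ have no components of weight greater than $-2$.

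\section{Reducing the linearized curvatures}\label{linear}

\subsection{Polynomial fields on flat biconformal space}

Flat biconformal space is Eq.(\ref{solution}) with $\be_{a}=\bd x_{a}$. There the derivatives satisfy
\begin{equation}
[P_{a},P_{b}]=[Q_{a},Q_{b}]=0,\qquad[Q_{a},P_{b}]=\rho_{ab}\label{comm}
\end{equation}
where, on a tensor of weight $w$,
\[
\rho_{ab}\phi_{c\cdots}=w\eta_{ab}\phi_{c\cdots}+\sum\left(\eta_{cb}\phi_{a\cdots}-\eta_{ca}\phi_{b\cdots}\right)
\]
with one term of the sum for each index.

We say a tensor of weight $w$ has \emph{level} $j$ if its components are independent of $x$ and are homogeneous polynomials in $y$ of degree $j-w$. It vanishes if $j<w$. On such a tensor, with $\partial_{a}=\partial/\partial y^{a}$, we have $Q_{a}=\partial_{a}$ and
\begin{align}
P_{a}\phi_{c\cdots}&=\left(y_{a}\,y\cdot\partial-\tfrac{1}{2}y^{2}\partial_{a}+y_{b}\rho_{ba}\right)\phi_{c\cdots}\label{P}\\
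&=\left(jy_{a}-\tfrac{1}{2}y^{2}\partial_{a}\right)\phi_{c\cdots}+\sum\left(\eta_{ca}y_{b}\phi_{b\cdots}-y_{c}\phi_{a\cdots}\right)\nonumber
\end{align}
Both operators preserve the level. For symmetric $\phi_{ab}$, Eqs.(\ref{comm}) and (\ref{P}) give
\begin{align}
Q_{b}P_{a}\phi_{bc}&=P_{a}(Q\cdot\phi)_{c}+(w-n)\phi_{ac}+\eta_{ac}\tr\phi\label{I1}\\
Q\cdot(P\cdot\phi)&=P\cdot(Q\cdot\phi)+w\tr\phi\label{I2}\\
P\cdot\phi&=(j+n)\,y\cdot\phi-y\tr\phi-\tfrac{1}{2}y^{2}\,Q\cdot\phi\label{I3}
\end{align}
The mirror of Eq.(\ref{I1}) also holds.

Let $\mathcal{L}_{j}(\sigma)$ be the linear system for curvatures of level $j$ consisting of the Bianchi identities linearized about flat space, the field equations, and $\theta=0$. We will show that $\mathcal{L}_{j}(0)$ has only the zero solution for every $j\geq-1$. Generic values of $\sigma$ then follow by an algebraic argument.

\subsection{Consequences of the Bianchi identities}

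Let $\sigma=0$. Since $\theta=0$, both $K$ and $\bar{K}$ are symmetric and traceless on their last two indices. Set $\nu_{c}=N_{aac}$ and $k_{c}=K_{aca}$. Then $\theta=0$ also gives $\bar{U}_{aca}=-k_{c}$.

Evaluate Eq.(\ref{B1}) on $(X,F_{a},F_{b})$ and contract on $a,b$. Each derivative term vanishes by Eq.(\ref{FE1}), leaving
\[
\be_{a}(X)\,\bS_{b}(F_{a},F_{b})-\bff_{b}(X)\,\nu_{b}-(n-1)\bT_{a}(X,F_{a})=0
\]
The choice $X=F_{c}$ gives $(n-2)\nu_{c}=0$, and $X=E_{c}$ gives $(n-2)k_{c}=0$. Together with the mirror equations, this shows that \emph{every trace of the torsion and co-torsion vanishes}.

Next, let $\Sigma_{cd}=\bO(F_{c},E_{d})$. Two of the three parts of Eq.(\ref{B2}) are
\begin{align*}
\bO_{ab}(F_{c},F_{d})-\eta_{ab}\bO(F_{c},F_{d})&=P_{b}N_{acd}+Q_{c}K_{adb}-Q_{d}K_{acb}\\
\bO_{ab}(F_{c},E_{d})-\bO_{ad}(F_{c},E_{b})-\eta_{ab}\Sigma_{cd}+\eta_{ad}\Sigma_{cb}&=Q_{c}U_{adb}-P_{d}K_{acb}+P_{b}K_{acd}
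\end{align*}
Contracting each on $ad$,
\[
\bO(F_{c},F_{b})=Q_{a}K_{acb},\qquad(n-1)\Sigma_{cb}=-P_{a}K_{acb}
\]
The first equates an antisymmetric tensor to a symmetric one, so both vanish. The second shows that $\Sigma$ is symmetric and traceless. Finally, Eq.(\ref{B3}) on $(F_{c},E_{b},F_{b})$ contains the torsions only through their traces, and gives $Q\cdot\Sigma=0$. Including the mirror results,
\begin{equation}
\bO(F_{c},F_{d})=\bO(E_{c},E_{d})=0,\qquad\Sigma_{[cd]}=0,\qquad\tr\Sigma=0,\qquad Q\cdot\Sigma=P\cdot\Sigma=0\label{Sigma}
\end{equation}

\subsection{Introducing potentials}

A solution of the linearized Bianchi identities of level $j\geq-1$ is the curvature of a perturbed connection of the same level. To see this, let $\mathsf{P}_{a}$ and $\mathsf{K}_{a}$ generate the translations and co-translations. Conjugation by $\exp(y\cdot\mathsf{K})$ is a polynomial operation, and it turns the flat conformal covariant exterior derivative into $\bd+\mathrm{ad}(\bd x\cdot\mathsf{P})$. On forms with $x$-independent coefficients, the anticommutator of this operator with contraction by $y\cdot\partial$ counts the total degree in $y$ and $\bd y$. A closed form is therefore exact except for its constant term built from $\bd x$ alone. For a $2$-form, such a term has level $-1$, $-2$ or $-3$. At level $-1$ it is a constant spacetime torsion, which is the torsion of a constant spin connection by the usual cyclic solution. It too is exact.

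We may therefore work with perturbations $\delta\bo_{ab}$, $\delta\bo$ and
\[
\delta\be_{a}=h_{ab}\be_{b}+b_{ab}\bff_{b},\qquad\delta\bff_{a}=c_{ab}\be_{b}+m_{ab}\bff_{b}
\]
The tensors $b,h,m,c$ have weights $2,0,0,-2$. For $j\leq0$ we have $b=0$, and we may also take $h=0$. Indeed $h$ vanishes when $j=-1$. When $j=0$ it is constant, and we subtract the flat perturbation produced by a linear change of the coordinates $x$.

The curvatures are unchanged by linearized conformal gauge transformations. With parameters $\xi_{a},\zeta_{a},\Lambda_{ab},\psi$ for translations, co-translations, rotations and dilatations, these add
\[
\bD\xi_{a}-\Lambda_{ab}\be_{b}-\psi\be_{a}\ \text{ to }\ \delta\be_{a},\qquad\xi_{a}\bff_{a}-\zeta_{a}\be_{a}-\bd\psi\ \text{ to }\ \delta\bo
\]
We use $\xi_{a}$ and $\zeta_{a}$ to set $\delta\bo=0$, and $\Lambda_{ab}$ to make $h$ symmetric. For $j\leq0$, $\xi_{a}$ vanishes, so $h$ remains zero. Now $\bO=\delta(\bff_{a}\wedge\be_{a})$, and Eq.(\ref{Sigma}) shows that $b,c,m$ are symmetric as well, with
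\begin{equation}
h+m=\Sigma\label{hm}
\end{equation}
There remains the freedom of $\psi$, accompanied by $\xi_{a}=Q_{a}\psi$, $\zeta_{a}=-P_{a}\psi$ and a compensating rotation. It changes the traces by
\begin{equation}
\tr b\rightarrow\tr b+Q^{2}\psi,\qquad\tr h\rightarrow\tr h+(P\cdot Q-n)\psi\label{residual}
\end{equation}

The structure equations give
\[
N_{acd}=Q_{c}b_{ad}-Q_{d}b_{ac},\qquad K_{acd}=Q_{c}h_{ad}-P_{d}b_{ac}+\delta\bo_{ad}(F_{c})
\]
Symmetry of $K_{acd}$ on $cd$ has the unique solution
\begin{align}
\delta\bo_{ad}(F_{c})&=Q_{d}h_{ac}-Q_{a}h_{dc}+P_{d}b_{ac}-P_{a}b_{dc}\label{spin}\\
K_{acd}&=Q_{c}h_{ad}+Q_{d}h_{ac}-Q_{a}h_{cd}-P_{a}b_{cd}\nonumber
\end{align}
and the mirror equations determine $\delta\bo_{ad}(E_{c})$. It remains to show that $b,h,m,c$ vanish.

\subsection{Removing the traces and divergences}

The vanishing of $N_{aac}$, $K_{aca}$, $K_{acc}$ and their mirrors now reads
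\begin{align}
Q\cdot b&=Q\tr b,&P\cdot b&=Q\tr h,&2\,Q\cdot h&=Q\tr h+P\tr b\label{tr1}\\
P\cdot c&=P\tr c,&Q\cdot c&=P\tr m,&2\,P\cdot m&=P\tr m+Q\tr c\label{tr2}
\end{align}
We claim that all four tensors may be made traceless, with both divergences zero.

If $j\leq0$, then $b=h=0$ and $m=\Sigma$. The last of Eqs.(\ref{tr2}) gives $Q\tr c=0$. Since $c$ has positive degree, $\tr c=0$ and the claim follows.

Let $j\geq1$. The Laplacian $Q^{2}$ maps homogeneous polynomials onto those of degree two lower, so we use Eq.(\ref{residual}) to set $\tr b=0$. Then $Q\cdot b=0$. The $Q$-divergence of the second of Eqs.(\ref{tr1}), with Eq.(\ref{I2}), gives $Q^{2}\tr h=0$. For harmonic $\psi$, Eq.(\ref{P}) shows that
\[
(P\cdot Q-n)\psi=(j-1)(j+n)\psi
\]
so for $j\geq2$ a harmonic $\psi$ removes $\tr h$ while preserving $\tr b=0$. For $j=1$ we have $b=0$, so $Q\tr h=0$ and $\tr h$ vanishes already. Eqs.(\ref{Sigma}), (\ref{hm}), (\ref{tr1}) and (\ref{tr2}) now give
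\[
\tr m=0,\qquad P\cdot b=Q\cdot h=Q\cdot m=Q\cdot c=0
\]
Take the $Q$-divergence of the two remaining equations, $2P\cdot m=Q\tr c$ and $P\cdot c=P\tr c$. By Eq.(\ref{I2}), the first shows that $\tr c$ is harmonic. The second becomes
\[
-2\tr c=Q\cdot P\tr c=\left(j(j+n+2)-(j+2)\right)\tr c
\]
Therefore $j(j+n+1)\tr c=0$, so $\tr c=0$. It follows that $P\cdot c=P\cdot m=P\cdot h=0$, proving the claim.

By Eq.(\ref{I3}), each of $b,h,m,c$ is now \emph{transverse}, by which we mean that it is symmetric and
\[
\tr\phi=0,\qquad\partial\cdot\phi=0,\qquad y\cdot\phi=0
\]

\subsection{The transverse equations}

The Laplacian and multiplication by $y^{2}$ both preserve transversality. A transverse polynomial is therefore a sum of terms $(y^{2})^{i}Y_{ab}$ with $Y_{ab}$ transverse and harmonic of some degree $\ell$. Here $\ell\geq2$. A constant $Y_{ab}$ with $y\cdot Y=0$ vanishes, and the coefficient of a linear one would be symmetric on one pair of indices and antisymmetric on another. Define
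\[
J=j(j+n),\qquad I=\ell(\ell+n-2),\qquad L_{d}=d(d+n-2)-I,\qquad u=\tfrac{1}{2}(J+I)+n-4
\]
On one such term, of weight $w$ and level $j$, we show in Appendix A that
\begin{align}
Q^{2}\phi&=L_{j-w}\,\phi/y^{2},&P^{2}\phi&=\tfrac{1}{4}L_{j+w}\,y^{2}\phi\nonumber\\
Q\cdot P\,\phi&=\tfrac{1}{2}\left(J+I-w^{2}+nw-4\right)\phi,&P\cdot Q\,\phi&=(Q\cdot P-nw)\phi\label{eigen}
\end{align}
Each value of $\ell$ may thus be treated separately.

The linearized curvature is $\bO_{ab}=\bD\delta\bo_{ab}-\delta(\bff_{b}\wedge\be_{a}-\bff_{a}\wedge\be_{b})$. For transverse potentials the spin connection (\ref{spin}) and its mirror are traceless. Using Eq.(\ref{I1}), its mirror, and Eq.(\ref{eigen}),
\begin{align*}
\bO_{ab}(F_{c},F_{b})&=-Q_{b}\,\delta\bo_{ab}(F_{c})+(n-2)b_{ac}=-\left(Q^{2}h+ub\right)_{ac}\\
\bO_{ab}(F_{c},E_{b})&=-P_{b}\,\delta\bo_{ab}(F_{c})+(n-1)m_{ac}-h_{ac}=-\left((u+3)h+P^{2}b-(n-1)m\right)_{ac}
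\end{align*}
We restore $\sigma$ for later use. For transverse potentials, Eqs.(\ref{FE1}) become
\begin{align}
Q^{2}h+ub&=0,&(u+3)h+P^{2}b-(n-1)m+\sigma(h+m)&=0\nonumber\\
P^{2}m+uc&=0,&(u+3)m+Q^{2}c-(n-1)h+\sigma(h+m)&=0\label{TT}
\end{align}
A nonzero term in any of the potentials requires $j\geq\ell-2\geq0$, so $u\geq2n-4>0$. We solve for $b$ and $c$, then take the difference and sum of the remaining equations:
\begin{equation}
\mathcal{D}\,(h-m)=0,\qquad\left(\mathcal{D}-2u(n-1-\sigma)\right)(h+m)=0\label{det}
\end{equation}
where $\mathcal{D}=u(u+n+2)-\tfrac{1}{4}L_{j}L_{j+2}$. Since $L_{j}L_{j+2}=(J-I+n)^{2}-4J-n^{2}$, expanding gives
\[
\mathcal{D}=4nu+(J-3)(I-n-2)-(2n+1)(n-2)
\]
A nonzero term in $h$ or $m$ requires $j\geq\ell\geq2$. Then $J-3\geq2n+1$ and $I-n-2\geq n-2$, so
\begin{equation}
\mathcal{D}\geq4nu\label{bound}
\end{equation}
At $\sigma=0$ both coefficients in Eq.(\ref{det}) are positive. Hence $h=m=0$, and then $b=c=0$. By Eq.(\ref{spin}) the entire perturbation vanishes.

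\subsection{Generic couplings}

For each $j$, the system $\mathcal{L}_{j}(\sigma)$ has finitely many unknowns, and its coefficients are polynomials in $\sigma$ over the rationals. We have shown that some maximal minor is nonzero at $\sigma=0$. That minor has finitely many roots, all algebraic.

Let $\mathcal{E}$ consist of $n-1$, $(n-2)/2$, and every $\sigma$ for which some $\mathcal{L}_{j}(\sigma)$ with $j\geq-1$ has a nonzero solution. We have proved:
\begin{description}
\item[Linear Lemma:] \emph{The set $\mathcal{E}$ is a countable set of algebraic numbers, and does not contain $0$. For $\sigma\notin\mathcal{E}$ and $j\geq-1$, the only solution of $\mathcal{L}_{j}(\sigma)$ is $\mathcal{F}=0$.}
\end{description}

\section{Returning to the nonlinear theory}\label{nonlinear}

From here on $\sigma\notin\mathcal{E}$, and we consider an exact solution with $\theta=0$. We use no coordinates or foliation.

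\subsection{Jets of the curvature}

By a \emph{jet} we mean a component of any string of derivatives $P_{a},Q_{a}$ applied to $\mathcal{F}$. Its \emph{order} is the length of the string. A jet is \emph{ordered} if it has the form $P\cdots PQ\cdots Q\mathcal{F}$. A \emph{product} will always mean a product of two or more jets.

The Ricci identity differs from Eq.(\ref{comm}) by terms in which a curvature multiplies the tensor or its first derivative. The Bianchi identities, written in components, differ from their linearizations by products. The field equations and $\theta=0$ are linear. All of these relations, and their derivatives, are homogeneous in weight.

Exchanging two neighboring derivatives changes a jet by jets of lower order and by products of such jets. By induction on the order, \emph{every jet is a polynomial in ordered jets, homogeneous in weight and without constant term}.

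\subsection{Eliminating the linear terms}

Fix $j\geq-1$. Let $V_{j}$ be the vector space spanned by the symbols for jets of weight $j$, modulo
\begin{enumerate}
\item the jets whose outermost derivative is $P_{a}$, and
\item the linear parts of the relations just listed, and of their derivatives.
\end{enumerate}
We show that $V_{j}=0$.

Introduce an auxiliary vector $y$. For a jet $\phi$ of weight $w\leq j$, define the $V_{j}$-valued polynomial
\[
\hat{\phi}(y)=\frac{1}{(j-w)!}(y\cdot Q)^{j-w}\phi
\]
where $y$ is contracted after all derivatives are taken. Set $\hat{\phi}=0$ if $w>j$. Since the $Q_{a}$ commute in $V_{j}$, the hat takes $Q_{a}\phi$ to $\partial_{a}\hat{\phi}$.

To find its effect on $P_{a}\phi$, we move $P_{a}$ to the left using Eq.(\ref{comm}). The operator $y_{b}\rho_{ba}$ acts on $\phi$, and also turns each factor $y\cdot Q$ to its right into $2y_{a}\,y\cdot Q-y^{2}Q_{a}$. Therefore, up to products,
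\[
(y\cdot Q)^{i}P_{a}\phi=P_{a}(y\cdot Q)^{i}\phi+i\,(y\cdot Q)^{i-1}y_{b}\rho_{ba}\phi+\binom{i}{2}\left(2y_{a}\,y\cdot Q-y^{2}Q_{a}\right)(y\cdot Q)^{i-2}\phi
\]
Set $i=j-w+1$ and divide by $i!$. The first term on the right vanishes in $V_{j}$, and the other two give exactly the operator (\ref{P}) acting on $\hat{\phi}$.

It follows that $\hat{\mathcal{F}}$ solves $\mathcal{L}_{j}(\sigma)$. Applying any linear functional on $V_{j}$ and then the Linear Lemma, we find $\hat{\mathcal{F}}=0$. The hat of every jet is a derivative of $\hat{\mathcal{F}}$, so it vanishes too. A jet of weight $j$ is its own hat, so $V_{j}=0$.

Restoring the nonlinear terms, we have on every solution
\begin{equation}
\left(\text{jet of weight }j\right)=\sum P\left(\text{jet of weight }j+1\right)+\sum\left(\text{products of total weight }j\right)\label{key}
\end{equation}
for all $j\geq-1$. The sums are finite. Their coefficients are constants depending only on $\eta_{ab}$ and $\sigma$.

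\subsection{A theorem: rigidity of vanishing torsion}

Now suppose the curvatures have finite order along the momentum directions,
\begin{equation}
Q_{a_{1}}\cdots Q_{a_{s}}\mathcal{F}=0\label{finite}
\end{equation}
for some $s\geq1$. All ordered jets of weight greater than $s+2$ then vanish, so every jet of such a weight is a sum of products. The derivative of a product is again a sum of products. Descending through Eq.(\ref{key}) one weight at a time, and reordering, we conclude that
\begin{equation}
\text{every jet of weight }j\geq-1\text{ is a sum of products of ordered jets, of total weight }j\label{products}
\end{equation}

Let $z_{A}$ list the ordered jets of non-negative weight containing fewer than $s$ factors of $Q$. Each contains at most $s+2$ factors of $P$, so the list is finite. All other ordered jets of non-negative weight vanish.

Apply Eq.(\ref{products}) to a $z_{A}$ of weight $j$. Each product contains at least one factor from the list. If it contains only one, the other factors have negative weight, so that one has weight at least $j+1$. We then substitute Eq.(\ref{products}) for it. Since the weights are bounded by $s+2$, the substitutions end, with
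\begin{equation}
z_{A}=\sum_{B,C}c_{A}{}^{BC}z_{B}z_{C}\label{quadratic}
\end{equation}
The $c_{A}{}^{BC}$ are polynomials in finitely many jets, and are the same polynomials for every solution.

Let $r$ be the highest order of a jet occurring in Eq.(\ref{quadratic}), and let $|z|=\max|z_{A}|$. Wherever all jets of order at most $r$ are bounded by $1$, we have $|z|\leq C|z|^{2}$ for a fixed constant $C\geq1$. If also $|z|<1/C$ at such a point, then $z=0$ there.

The set of points where $z=0$ is closed and independent of the frame. It is also open. Near one of its points the $c_{A}{}^{BC}$ are bounded in any smooth frame and $|z|$ is small, so Eq.(\ref{quadratic}) again forces $z=0$. On a connected manifold, $z$ therefore vanishes everywhere once it vanishes at one point.

Finally, a product of total weight $-1$ must contain a factor of non-negative weight. By Eq.(\ref{products}), the jets of weight $-1$ vanish with $z$. In particular $N=K=U=0$. Taking $\varepsilon=1/(2C)$, we have proved:

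\begin{description}
\item[Rigidity Theorem:] \emph{Let $n\geq3$, $\alpha\neq0$, $1+\chi\neq0$ and $\beta/\alpha\notin\mathcal{E}$. For each $s\geq1$ there are an integer $r$ and a number $\varepsilon>0$, depending only on $s$, $\eta_{ab}$ and $\beta/\alpha$, with the following property. Suppose a connected solution of Eqs.(\ref{FE1}) and (\ref{FE2}) satisfies:}
\begin{enumerate}
\item \emph{$\theta=0$;}
\item \emph{$Q_{a_{1}}\cdots Q_{a_{s}}\mathcal{F}=0$;}
\item \emph{at one point, in one frame, the jets of order at most $r$ are bounded in absolute value by $1$ if their weight is negative, and by $\varepsilon$ otherwise.}
\end{enumerate}
\emph{Then $\bT^{a}=0$ everywhere. The solder form is in involution, and the solution is locally given by Eq.(\ref{solution}).}
\end{description}

The bound on the jets of negative weight only fixes a scale, since a dilatation always achieves it. Conversely, Eq.(\ref{curvatures}) shows that every torsion-free solution has $z=0$ and satisfies all three conditions with $s=2$.

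\subsection{Deformations of the torsion-free solutions}

Consider a family of solutions on a connected manifold satisfying conditions 1 and 2 with a common $s$. Let the jets at some point depend continuously on a parameter in an interval. By Eq.(\ref{quadratic}), the set of parameters for which $z=0$ at that point is open and closed. Thus \emph{if one member of the family is torsion free, all are}.

No common $s$ is needed in perturbation theory. Take a formal power series in $t$ which begins with Eq.(\ref{solution}) and solves the field equations and $\theta=0$. Let each coefficient be polynomial in $y$, with arbitrary smooth dependence on $x$. Work modulo $t^{i+1}$. In any power of $Q_{a}$, at most $i$ factors can differ from $\partial_{a}$, and each of these raises the degree by a bounded amount. Hence Eq.(\ref{finite}) holds for some $s$. The derivation of Eqs.(\ref{products}) and (\ref{quadratic}) was algebraic, so they hold modulo $t^{i+1}$. Since $z$ is divisible by $t$, Eq.(\ref{quadratic}) forces $z=0$. Therefore \emph{the series is torsion free to all orders}.

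\section{Higher-order actions}\label{higher}

Let $\beta\neq0$ and $\sigma\notin\mathcal{E}$. Let $L$ be any polynomial in the jets which is invariant under $O(p,q)$ and dilatations, and consider
\[
S_{\lambda}=S+\lambda\int L\,\boldsymbol{\Phi}
\]
where $\boldsymbol{\Phi}$ is the volume form. This includes the term $\bT^{a}\wedge{}^{*}\bS_{a}$ and the curvature-squared terms suggested in \cite{W}. After integration by parts, the field equations are $O(p,q)$-covariant polynomials in the jets, homogeneous of weights $0,\pm1,\pm2$.

Only the two equations of weight zero can have constant terms, and these are multiples of $\eta_{ab}$. The constant terms are the values of the equations on a space with only constant cross-curvatures, where dilatational invariance of the action makes the two conditions equivalent. We remove them by rescaling $\bff_{a}$ by a constant $\mu$. At $\lambda=0$ the required $\mu$ is a simple root, because $\sigma\neq n-1$. The implicit function theorem gives an analytic $\mu(\lambda)$ for small $\lambda$.

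The linear parts of the field equations are now analytic in $\lambda$, and at $\lambda=0$ they are equivalent to Eqs.(\ref{FE1}) and (\ref{FE2}). For each level $j\geq-1$, some maximal minor is therefore a nonzero analytic function of $\lambda$. The Linear Lemma holds outside the countable set of their zeros. Section \ref{nonlinear} used only that Lemma and the fact that the nonlinear terms are products, homogeneous in weight. So conditions 1--3 again force all jets of weight at least $-1$ to vanish.

When these jets vanish, every field equation of weight at least $-1$ is satisfied. The surviving ordered jets of weight $-2$ are the spacetime curvature, the spacetime dilatation, and $Q\bar{N}$. The mirror of Eq.(\ref{B2}) expresses the last in terms of the first two. The field equation of weight $-2$ is thus a rank-two tensor linear in the spacetime curvature and dilatation.

With $\bT_{a}=0$, Eq.(\ref{B2}) leaves four independent parts of these: the Weyl part, the traceless symmetric Ricci part, the scalar, and the dilatation. The Weyl part cannot contribute to a rank-two tensor. The other three coefficients are nonzero at $\lambda=0$, since $\sigma\neq(n-2)/2$, and so remain nonzero for small $\lambda$. The equation is therefore equivalent to the uncorrected one. This proves:

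\begin{description}
\item[Stability Theorem:] \emph{For $\beta\neq0$, $1+\chi\neq0$, $\beta/\alpha\notin\mathcal{E}$ and any such $L$, there is a $\lambda_{0}>0$ with the following property. For $|\lambda|<\lambda_{0}$, and with $\bff_{a}$ rescaled by $\mu(\lambda)$, every geometry (\ref{solution}) solves the field equations of $S_{\lambda}$. For all but countably many of these $\lambda$, every connected solution satisfying conditions 1--3 is locally of this form, with $r$ and $\varepsilon$ now depending also on $L$ and $\lambda$.}
\end{description}

\section{The role of the hypotheses}\label{examples}

\subsection{Finite order}

The mirror of Eq.(\ref{solution}) is a solution with vanishing co-torsion and $\theta=0$. Build it from a connected manifold whose metric is flat on an open set but is not everywhere conformally flat. All jets vanish on an open set, while the torsion is nonzero elsewhere. Condition 2 therefore cannot be omitted from the Rigidity Theorem.

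\subsection{Smallness at a point}

Take Euclidean signature, and let $c_{abc}$ be the structure constants of a compact simple Lie algebra $\mathfrak{g}$ of dimension $n$, with $c_{acd}c_{bcd}=\eta_{ab}$. We use a real form of the $3$-symmetric space of Ledger and Obata \cite{LO}. The Maurer-Cartan equations of $\mathfrak{g}\otimes\mathbb{R}[t]/(t^{3}-\varsigma)$ are
\begin{align*}
\bd\mathbf{z}_{a}&=-\tfrac{1}{2}c_{abc}\,\mathbf{z}_{b}\wedge\mathbf{z}_{c}-\varsigma c_{abc}\,\be_{b}\wedge\bff_{c}\\
\bd\be_{a}&=-c_{abc}\,\mathbf{z}_{b}\wedge\be_{c}-\tfrac{1}{2}\varsigma c_{abc}\,\bff_{b}\wedge\bff_{c}\\
\bd\bff_{a}&=-c_{abc}\,\mathbf{z}_{b}\wedge\bff_{c}-\tfrac{1}{2}c_{abc}\,\be_{b}\wedge\be_{c}
\end{align*}
Set $\bo_{ac}=c_{abc}\mathbf{z}_{b}$ and $\bo=0$. The only torsions are $N_{abc}=-\varsigma c_{abc}$ and $\bar{N}_{abc}=-c_{abc}$, so Eq.(\ref{FE2}) and $\theta=0$ hold. The curvature and dilatation have only cross terms, with
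\[
\bO_{ab}(E_{c},F_{b})=\bO_{ab}(F_{c},E_{b})=(\varsigma+n-1)\eta_{ac},\qquad\bO=-\be_{a}\wedge\bff_{a}
\]
Eq.(\ref{FE1}) is solved by $\varsigma=\sigma-(n-1)$, which is nonzero. All curvatures are covariantly constant, so condition 2 holds with $s=1$. Yet neither $\be_{a}$ nor $\bff_{a}$ is in involution. Condition 3 cannot be omitted.

\subsection{The contracted torsion}

Let $\sigma\neq0$, let $\phi_{ab}$ be constant, symmetric and traceless, and set $v_{a}=\phi_{ab}y_{b}$. Perturb flat space at level zero by
\begin{align*}
\delta\be_{a}&=0,&\delta\bff_{a}&=\phi_{ab}\bff_{b}+\left(v_{a}y_{b}-\tfrac{1}{2}y^{2}\phi_{ab}\right)\be_{b}\\
\delta\bo&=\left(\tfrac{n-2}{\sigma}-1\right)v_{a}\be_{a},&\delta\bo_{ab}&=\left(y_{a}\phi_{bc}-y_{b}\phi_{ac}\right)\be_{c}
\end{align*}
Using Eq.(\ref{P}), we find $K=0$, $\theta(F_{c})=0$, $\theta(E_{c})=\left(\tfrac{n-2}{\sigma}-2\right)v_{c}$, and
\begin{align*}
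\bar{K}_{acd}-\eta_{ad}\theta(E_{c})&=\eta_{ac}v_{d}+\eta_{ad}v_{c}-y_{c}\phi_{ad}-y_{d}\phi_{ac}\\
\sigma\bO&=(n-2)\,\bd(v_{a}\be_{a})\\
\bO_{ab}(F_{c},E_{b})=\bO_{ab}(E_{c},F_{b})&=(n-2)\phi_{ac}\\
\bO_{ab}(E_{c},E_{b})&=(n-2)(y_{c}v_{a}-y_{a}v_{c})
\end{align*}
with $\bO_{ab}(F_{c},F_{d})=0$. All linearized field equations hold, but $\bO\neq0$. Thus, for $\beta\neq0$, the Linear Lemma fails without the condition $\theta=0$. We have not determined whether this mode extends to an exact solution.

\subsection{Resonant couplings}

For $n\geq4$ there are nonzero transverse harmonics $Y_{ab}$ of every degree $\ell\geq2$. Let $j\geq\ell$ with $j-\ell$ even, and take $h=m=(y^{2})^{(j-\ell)/2}Y$. Determine $b$ and $c$ from Eq.(\ref{TT}), and the spin connection from Eq.(\ref{spin}) and its mirror. By Eq.(\ref{det}), this solves $\mathcal{L}_{j}(\sigma)$ when $\sigma$ equals
\[
\sigma_{j\ell}=n-1-\frac{\mathcal{D}}{2u}
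\]
The solution has $\Sigma=2h\neq0$, so $\sigma_{j\ell}\in\mathcal{E}$. By Eq.(\ref{bound}), all these values satisfy $\sigma_{j\ell}\leq-(n+1)$, with equality at $j=\ell=2$. They are unbounded, so $\mathcal{E}$ is infinite for $n\geq4$.

\section{Conclusions}\label{conclusions}

We have obtained the torsion constraint of biconformal gravity, and with it the reduction from $2n$ to $n$ dimensions, from the field equations under weaker assumptions. The results hold in every dimension $n\geq3$ and every signature, for $1+\chi\neq0$ and all $\beta/\alpha$ outside a countable set of algebraic numbers.
\begin{enumerate}
\item \textbf{Rigidity.} A connected solution with $\theta=0$ and finite order along the momenta is torsion free if it is close to the torsion-free sector at one point. The involution of the solder form and the momentum independence of the conformal metric are conclusions. When $\beta=0$, the condition $\theta=0$ only selects the undetermined Weyl vector.
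\item \textbf{Deformations.} With $\theta=0$, torsion cannot be turned on in a continuous family of solutions of bounded order, or at any order of a perturbation theory polynomial in the momenta.
\item \textbf{Stability.} The same $n$-dimensional geometries solve the field equations after any sufficiently small polynomial correction to the action. Generically, they remain the only solutions satisfying our three conditions.
\end{enumerate}

These results do not classify solutions far from the torsion-free sector, and Section \ref{examples} shows that such solutions exist. They do not cover the case $1+\chi=0$, and we have identified only part of the exceptional set $\mathcal{E}$. They also place no new equation on the $n$-dimensional solder form, which remains arbitrary as in Eq.(\ref{solution}).

\section*{Appendix A: Second derivatives of transverse tensors}

Let $\phi_{bc}=(y^{2})^{i}Y_{bc}$ have weight $w$, level $j$ and degree $d=j-w=\ell+2i$. The usual formula for the Laplacian gives $Q^{2}\phi=L_{d}\phi/y^{2}$. By Eq.(\ref{P}) and $y\cdot\phi=0$,
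\[
\psi_{abc}\equiv P_{a}\phi_{bc}=jy_{a}\phi_{bc}-\tfrac{1}{2}y^{2}\partial_{a}\phi_{bc}-y_{b}\phi_{ac}-y_{c}\phi_{ab}
\]
Its divergence is
\[
Q\cdot P\,\phi=\left(j(n+d)-d-\tfrac{1}{2}L_{d}-2\right)\phi=\tfrac{1}{2}\left(J+I-w^{2}+nw-4\right)\phi
\]
The contraction of Eq.(\ref{comm}) gives $Q\cdot P-P\cdot Q=nw$.

Differentiating $y\cdot\phi=0$ gives $y_{f}\partial_{b}\phi_{fc}=-\phi_{bc}$, and therefore
\[
y_{a}\psi_{abc}=\left(j-\tfrac{d}{2}\right)y^{2}\phi_{bc},\qquad y_{f}\psi_{bfc}=-\tfrac{1}{2}y^{2}\phi_{bc},\qquad\psi_{aac}=0
\]
Applying Eq.(\ref{P}) to $\psi_{abc}$, which also has level $j$,
\begin{align*}
P^{2}\phi&=y^{2}\left((j+n-1)\left(j-\tfrac{d}{2}\right)-1-\tfrac{1}{2}\,Q\cdot P\right)\phi\\
&=y^{2}\left(\tfrac{1}{4}L_{d}+jw+\tfrac{1}{2}(n-2)w\right)\phi=\tfrac{1}{4}L_{j+w}\,y^{2}\phi
\end{align*}
This establishes Eq.(\ref{eigen}).

\begin{thebibliography}{99}
\bibitem{IN} E. A. Ivanov and J. Niederle, \emph{Gauge formulation of gravitation theories I, II}, Phys. Rev. D 25 (1982) 976, 988.
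\bibitem{NCG} J. T. Wheeler, \emph{New conformal gauging and the electromagnetic theory of Weyl}, J. Math. Phys. 39 (1998) 299, hep-th/9706214.
\bibitem{WW} A. Wehner and J. T. Wheeler, \emph{Conformal actions in any dimension}, Nucl. Phys. B 557 (1999) 380, hep-th/9812099.
\bibitem{W} J. T. Wheeler, \emph{General relativity as a biconformal gauge theory}, Nucl. Phys. B 943 (2019) 114624, arXiv:1808.07083.
\bibitem{MW} D. W. Muhwezi and J. T. Wheeler, \emph{Yang-Mills sources in biconformal gravity}, arXiv:2010.13001.
\bibitem{CM1} A. \v{C}ap and T. Mettler, \emph{Geometric theory of Weyl structures}, arXiv:1908.10325.
\bibitem{CM2} A. \v{C}ap and T. Mettler, \emph{Induced almost para-K\"ahler Einstein metrics on cotangent bundles}, arXiv:2301.03217.
\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. Math. 74 (1961) 329.
\bibitem{CS} A. \v{C}ap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, American Mathematical Society (2009).
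\bibitem{CGHP} A. A. Coley, G. W. Gibbons, S. Hervik and C. N. Pope, \emph{Metrics with vanishing quantum corrections}, Class. Quantum Grav. 25 (2008) 145017.
\bibitem{LO} A. J. Ledger and M. Obata, \emph{Affine and Riemannian $s$-manifolds}, J. Differential Geom. 2 (1968) 451.
\end{thebibliography}
\end{document}
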